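\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ssp}{\mathfrak{p}}
\newcommand{\ssq}{\mathfrak{q}}
\newcommand{\ld}{\lambda}
\newcommand{\ven}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bep}{\boldsymbol{\varepsilon}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bM}{\boldsymbol{M}}
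\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\Gab}{G_{\rm ab}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title[Semiabelian solutions of Q3]{Semiabelian and elliptic solutions of the lattice equation Q3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nondegenerate solutions of the ABS equation Q3 that are rational functions on a connected semiabelian variety, evaluated along a dense orbit. These are rational expressions in plane waves and elliptic or abelian functions. Every such solution is shown to arise from a hyperelliptic theta function seed by finitely many B\"acklund transformations. No $\tau$-function and no condition on the singularities is assumed. As a consequence, for a given elliptic curve and first lattice step, the known $N$-soliton and elliptic $N$-soliton constructions are complete for all but countably many second steps. The exceptions do occur: on every elliptic curve we construct elliptic seeds of every order $d\geq5$, whose $N$-soliton solutions lie outside those two families.
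\end{abstract}

\maketitle

\section{Introduction}

Since Adler, Bobenko and Suris (ABS) classified the multidimensionally consistent quadrilateral equations \cite{ABS}, many families of explicit solutions have been found for the equation Q3, of which all other members of the list except Q4 are degenerations. Its $N$-soliton solutions were obtained in \cite{AHN,NAH}. Nijhoff and Atkinson \cite[Theorem 5.1]{NA} then constructed the \emph{elliptic} $N$-soliton solutions, which result from $N$ B\"acklund transformations of a seed whose $\tau$-function is a single Weierstrass function $\sigma(\xi_0+n\delta+m\ven)$. The four-term shape of these solutions was explained in \cite{ZZZ} by means of eigenfunctions of the lattice potential KdV equation H1, and a Casoratian form of the elliptic solutions was recently given in \cite{LSZZ}.

All these papers start from a chosen seed and produce solutions. They leave open whether Q3 has further solutions built from the same functions. We answer this question in a class that admits abelian functions of any number of variables. Theorem \ref{th:main} states that every \emph{semiabelian} solution comes from a theta function seed on a hyperelliptic curve by a finite B\"acklund chain. For elliptic functions this has two consequences. First, the seed of \cite{NA} and its rational counterpart are the only possible ones unless the lattice steps are exceptional (Theorem \ref{th:complete}). This is a converse to the main theorem of \cite{NA}. Second, for exceptional steps there are further elliptic seeds, whose $\tau$-function is a product of $d$ sigma functions, for every $d\geq5$ (Theorem \ref{th:new}).

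The main task is to produce a spectral curve from a solution of which only the function field is known. For the KdV equation this can be done by bounding the poles of all higher flows, so that they become linearly dependent. That idea belongs to the theory of elliptic finite-gap potentials, cf.\ \cite{AMM,SW,GW}, and we follow it. On the lattice there are two new obstacles. Singularities need not be confined and can fill infinite strips \cite{Um}, and the plane waves make the underlying group noncompact. Lemmas \ref{le:poles} and \ref{le:inf} deal with them.

\section{Preliminaries: Q3 and its semiabelian solutions}

We write $u=u_{n,m}$, $\wt u=u_{n+1,m}$ and $\wh u=u_{n,m+1}$. In the parametrisation of \cite{NAH,NA} the equation Q3 is $\cQ=0$, where
\begin{equation}\label{eq:Q3}
\cQ=P(u\wh u+\wt u\wh{\wt u})-Q(u\wt u+\wh u\wh{\wt u})-(p^2-q^2)\Big(\wh u\wt u+u\wh{\wt u}+\frac{\Delta}{PQ}\Big),
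\end{equation}
with $P^2=(p^2-a^2)(p^2-b^2)$ and $Q^2=(q^2-a^2)(q^2-b^2)$. The numbers $p^2,q^2,a^2,b^2$ are distinct and $\Delta$ is arbitrary. The biquadratics are
\begin{align*}
\cH_p&=P(u^2+\wt u^2)-(2p^2-a^2-b^2)u\wt u+\Delta/P,\\
\cH_q&=Q(u^2+\wh u^2)-(2q^2-a^2-b^2)u\wh u+\Delta/Q .
\end{align*}
A solution is \emph{nondegenerate} if $\cH_p$, $\cH_q$, $\wt{\wt u}-u$ and $\wh{\wh u}-u$ are nonzero at every site. This removes the singular solutions. It also removes those of period two in $n$ or $m$, for which Q3 reduces to one equation for two unknown sequences.

A semiabelian variety is a connected commutative complex algebraic group $G$ which is an extension of an abelian variety $\Gab$ by a torus $(\CC^*)^r$. Let $\bd,\bep\in G$ generate a Zariski dense subgroup, and let $\delta,\ven$ be their images in $\Gab$. The shifts act on the function field $K=\CC(G)$ by
\[ \wt f(z)=f(z+\bd),\qquad \wh f(z)=f(z+\bep). \]
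Thus each $f\in K$ defines a $K$-valued function on the lattice. Only constants are fixed by both shifts.

\begin{defn}
A \emph{semiabelian solution} of Q3 is an element $u\in K$ which defines a nondegenerate solution of \eqref{eq:Q3}.
\end{defn}

It gives complex solutions $u_{n,m}=u(z_0+n\bd+m\bep)$. We always take $z_0$ outside a countable union of proper subvarieties, so that the nonzero elements of $K$ that we use are finite and nonzero along the orbit.

If $G$ is a torus, $u$ is a rational function of exponentials $A^nB^m$. If $\Gab$ is an elliptic curve $E$, then $u$ is rational in elliptic functions of $\xi=\xi_0+n\delta+m\ven$ and in finitely many plane waves
\begin{equation}\label{eq:pw}
A_j^nB_j^m\,\sigma(\xi+c_j)/\sigma(\xi).
\end{equation}
Conversely, any such expression is a rational function on the extension of $E$ by a torus with classes $c_j\in E$. The orbit is dense if $\delta$ has infinite order and the $c_j$ are independent over $\ZZ$, since then no proper algebraic subgroup maps onto $E$. In particular the solutions of \cite{NA} are semiabelian for very general parameters. One can always replace $G$ by the closure of the orbit, so the real restriction in the definition is that this closure be connected. Solutions containing a separate periodic factor such as $(-1)^{n+m}$ are not covered, nor are those with polynomial dependence on $n,m$.

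Let us recall what else is known. Confluent solitons of Q3 were given in \cite{ZZ}, and an inverse scattering transform in \cite{Bu}. Finite-genus solutions were constructed for lattice KdV and H1 in \cite{BD,CX} and for Q1 in \cite{XCN}. Elliptic solutions of Hirota's equation were studied in \cite{KWZ}. The closest converse result is due to Krichever and Shiota \cite[Theorem 1.2]{KS}, who show that certain solutions of Hirota's equation, abelian in one lattice direction, are algebro-geometric. They assume a compact group, a $\tau$-function with reduced irreducible divisor, an eigenfunction of a prescribed form, and a large prime period in the other direction. None of these is assumed here.

The paper is arranged as follows. Section 3 describes the linear structure of Q3 and the solutions it provides. Section 4 contains the pole estimates and constructs a polynomial Lax matrix. The main theorem is proved in Section 5, and Section 6 treats the elliptic case.

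\section{Linear structure and theta function seeds}

\subsection{Miura relations}
We label the four neighbours of a site by $i=\pm1$ (the $n$-direction) and $i=\pm2$ (the $m$-direction), write $u_i$ for the value of $u$ there, and set
\[ y_{\pm1}=Pu_{\pm1}-p^2u,\qquad y_{\pm2}=Qu_{\pm2}-q^2u . \]
Using $Q^2=P^2+(p^2-q^2)^2-(p^2-q^2)(2p^2-a^2-b^2)$, one finds by expansion that
\[ (y_2-y_1)(\wt y_2-\wt y_{-1})-(q^2-p^2)\cH_p=-Q\cQ. \]
By the symmetries of the square, every solution of Q3 therefore obeys
\begin{equation}\label{eq:corner}
\begin{split}
(y_{\pm2}-y_1)(\wt y_{\pm2}-\wt y_{-1})&=(q^2-p^2)\cH_p,\\
(y_{\pm1}-y_2)(\wh y_{\pm1}-\wh y_{-2})&=(p^2-q^2)\cH_q .
\end{split}
\end{equation}
For a nondegenerate solution the four $y_i$ are thus distinct.

The equation H1 is $(w-\wh{\wt w})(\wh w-\wt w)=p^2-q^2$. It is the condition $\wh\bL\bM=\wt\bM\bL$ for
\[ \bL=T(w)X(\ld-p^2)T(-\wt w),\qquad \bM=T(w)X(\ld-q^2)T(-\wh w), \]
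where
\[ T(y)=\mat10y1,\qquad X(x)=\mat01x0 . \]
The solutions of $\wt\Phi=\bL\Phi$, $\wh\Phi=\bM\Phi$ have the form $\Phi=(\vf,\wt\vf+\wt w\vf)^T$, and we call $\vf$ an \emph{eigenfunction} of $w$ at $\ld$. Let $\vf_\pm$ and $\psi_\pm$ be bases of the eigenfunctions at $a^2$ and $b^2$. It was shown in \cite[Section 4]{ZZZ} that for any constants $A_{ij}$ the function
\begin{equation}\label{eq:four}
u=P^{-n}Q^{-m}\sum_{i,j=\pm}A_{ij}\,(\vf_i\wt\psi_j-\wt\vf_i\psi_j)
\end{equation}
solves Q3, with $\Delta$ proportional to $\det(A_{ij})$. We need the converse, which is based on the Miura relations of \cite{NAH,NA}. It holds for solutions with values in $\CC$ or in $K$.

\begin{prop}\label{pr:miura}
For a nondegenerate solution $u$ of Q3 there is a lattice function $U$ with $U\wt U=\cH_p$ and $U\wh U=\cH_q$. For each such $U$ there is a solution $w$ of H1 with
\begin{equation}\label{eq:miura}
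w_i-w_j=(y_i-y_j)/U\qquad(i,j=\pm1,\pm2),
\end{equation}
and $u$ is given by \eqref{eq:four} in terms of the eigenfunctions of $w$.
\end{prop}
\begin{proof}
At the corners of a quadrilateral put
\[ c_{00}=y_2-y_1,\quad c_{10}=\wt y_2-\wt y_{-1},\quad c_{01}=\wh y_{-2}-\wh y_1,\quad c_{11}=\wh{\wt y}_{-2}-\wh{\wt y}_{-1}. \]
Evaluating their product by \eqref{eq:corner} in two ways gives $\cH_p\wh\cH_p=\cH_q\wt\cH_q$, so $U$ exists. Then \eqref{eq:corner} gives $c_{00}/U=-c_{11}/\wh{\wt U}$ and $c_{10}/\wt U=-c_{01}/\wh U$. Hence the two values that \eqref{eq:miura} prescribes for the difference of $w$ along a diagonal agree. The differences sum to zero around each site, so $w$ exists, and \eqref{eq:corner} becomes H1.

With $P_{\pm1}=P$ and $P_{\pm2}=Q$ let
\[ Z_i=\mat{U}{-y_i-b^2u}{-y_i-a^2u}{P_iU_i},\qquad Z=T(w_i)\,Z_i\,T(w_i)^T . \]
Since $(y_1+a^2u)(y_1+b^2u)=P\cH_p-\Delta$, and similarly in the other directions, $\det Z_i=\Delta$. By \eqref{eq:miura} the first row and column of $Z$ do not depend on $i$. As $U\neq0$, neither does $Z$. Comparing entries gives $P\wt Z_{-1}=X(a^2-p^2)Z_1X(b^2-p^2)^T$, that is,
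\[ P\wt Z=\bL(a^2)\,Z\,\bL(b^2)^T,\qquad\text{and likewise}\qquad Q\wh Z=\bM(a^2)\,Z\,\bM(b^2)^T . \]
Thus $P^nQ^mZ=\Phi_a\mathcal A\Phi_b^T$, where $\Phi_a,\Phi_b$ are fundamental matrices at $a^2,b^2$ and $\mathcal A$ is constant. The off-diagonal entries of $Z$ differ by $(a^2-b^2)u$, which gives \eqref{eq:four}.
\end{proof}

To work with $u$ alone we use a variant of the Lax pair of \cite{NA},
\begin{equation}\label{eq:LM}
\begin{split}
L&=T(\wt y_{-1})\,X\big((\ld-p^2)\cH_p\big)\,T(-y_1),\\
M&=T(\wh y_{-2})\,X\big((\ld-q^2)\cH_q\big)\,T(-y_2).
\end{split}
\end{equation}
The matrix $C=T(y_i)\,{\rm diag}(1,U)\,T(-w_i)$ does not depend on $i$, and $L=U\wt C\bL C^{-1}$, $M=U\wh C\bM C^{-1}$. Hence
\begin{equation}\label{eq:flat}
\cH_p\,\wh LM=\cH_q\,\wt ML ,
\end{equation}
so the transport of lines by $L$ and $M$ is independent of the path. We refer to the line through $(1,y)^T$ as the line $y$. We have
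\begin{equation}\label{eq:ric}
L\binom1y=(y-y_1)\binom1{y'},\qquad (y-y_1)(y'-\wt y_{-1})=(\ld-p^2)\cH_p ,
\end{equation}
and similarly for $M$. So \eqref{eq:corner} says that $L(q^2)$ carries $y_{\pm2}$ to $\wt y_{\pm2}$, and that $M(p^2)$ carries $y_{\pm1}$ to $\wh y_{\pm1}$.

\subsection{Seeds}
Let $\cC$ be the smooth curve $\nu^2=R_0(\ld)$, with $R_0$ monic and squarefree of degree $2g+1$, $g\ge0$. Let $\iota$ be its involution, $J$ its Jacobian and $k=\nu/\ld^g$. We identify points of $\cC$ with their images under the Abel map based at $\infty$, so that $\iota\gamma=-\gamma$. Let $\vartheta$ be the theta function with characteristic that vanishes on the sums of $g-1$ points, with $\vartheta=1$ if $g=0$. Choose points $\ssp,\ssq$ over $p^2,q^2$ which are not branch points. Let $e_\ssp$ be the exponential of the normalised integral of the third kind which has a simple zero at $\ssp$ and satisfies $e_\ssp\sim k$ at $\infty$. Put
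\begin{equation}\label{eq:seed}
\vf^0(\gamma)=\frac{\vartheta(\xi+\gamma)}{\vartheta(\xi)}\,e_\ssp(\gamma)^n e_\ssq(\gamma)^m,\qquad \xi=\xi_0+n\ssp+m\ssq ,
\end{equation}
assuming $\vartheta(\xi)\neq0$ on the lattice.

We use the following standard facts \cite{Mum,KWZ,BD,CX}. Let $D_{n,m}$ be the effective divisor of degree $g$ with Abel image $-\xi$. Then $\vf^0_{n,m}/\vf^0_{0,0}$ is the rational function with leading term $k^{n+m}$ at $\infty$ and divisor
\begin{equation}\label{eq:BA}
D_{n,m}-D_{0,0}+n\ssp+m\ssq-(n+m)\infty .
\end{equation}
The expansion $\vf^0=k^{n+m}(1-w^0/k+\cdots)$ defines a solution $w^0$ of H1, which we call a \emph{seed of genus $g$}. The functions $\vf^0(\pm\gamma)$ are eigenfunctions of $w^0$ at $\ld(\gamma)\neq p^2,q^2$, and they form a basis unless $\gamma$ is a branch point.

\subsection{$N$-soliton formula}
A B\"acklund transform of $w$ with parameter $\ld_0\neq p^2,q^2$ is a function $\ol w$ such that the line $\ol w$ is transported by $\bL(\ld_0)$ and $\bM(\ld_0)$:
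\[ (\ol w-\wt w)(\wt{\ol w}-w)=\ld_0-p^2,\qquad(\ol w-\wh w)(\wh{\ol w}-w)=\ld_0-q^2 . \]
This relation is symmetric in $w$ and $\ol w$. The function $\ol w$ solves H1, and the Darboux matrix
\begin{equation}\label{eq:N}
\bN=T(w)X(\ld-\ld_0)T(-\ol w)
\end{equation}
intertwines the two Lax pairs. It is invertible for $\ld\ne\ld_0$.

Apply $N$ such transformations, with parameters $\ld_j=\ld(\kappa_j)$, to a seed, and let $a^2=\ld(\alpha)$, $b^2=\ld(\beta)$. Suppose that
\begin{equation}\label{eq:gen}
\ld_1,\dots,\ld_N,a^2,b^2\ \text{ are distinct and are not roots of }R_0 .
\end{equation}
Write $|\cdots|$ for the Casoratian in $n$. By the discrete Crum formula \cite[Theorem 2.1]{LSZZ}, the new eigenfunctions are $|\phi_1,\dots,\phi_N,\vf^0|/|\phi_1,\dots,\phi_N|$, where $\phi_j=c_j^+\vf^0(\kappa_j)+c_j^-\vf^0(-\kappa_j)$ with constants $c_j^\pm$. Jacobi's determinant identity then turns \eqref{eq:four} into
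\begin{equation}\label{eq:Nsol}
u^{(N)}=P^{-n}Q^{-m}\sum_{i,j=\pm1}A_{ij}\,\frac{|\phi_1,\dots,\phi_N,\vf^0(i\alpha),\vf^0(j\beta)|}{|\phi_1,\dots,\phi_N|}.
\end{equation}

For $g=1$ we may take $\vartheta=\sigma$, $\ld=\wp(\gamma)+{\rm const}$ and $e_\ssp(\gamma)=\sigma(\ssp-\gamma)/(\sigma(\ssp)\sigma(\gamma))$. Then \eqref{eq:Nsol} is the solution of \cite{LSZZ}. It is also the solution of \cite{NA} with steps $\ssp,\ssq$. Indeed, by \cite[(3.14)]{LSZZ},
\[ |\vf^0(\gamma_1),\dots,\vf^0(\gamma_l)|=\frac{\sigma(\xi+\sum\gamma_i)}{\sigma(\xi)}\prod_i e_\ssp(\gamma_i)^ne_\ssq(\gamma_i)^m\prod_{i<j}\frac{\sigma(\gamma_i-\gamma_j)}{\sigma(\gamma_i)\sigma(\gamma_j)} . \]
So the denominator of \eqref{eq:Nsol}, divided by its term with all arguments $-\kappa_j$, is the Hirota sum of \cite[Section 5.2]{NA} with $\xi$ replaced by $\xi-\sum\kappa_j$. Inserting $\vf^0(\alpha)$ shifts $\xi$ by $\alpha$ and multiplies the $j$th plane wave by $\sigma(\kappa_j-\alpha)/\sigma(\kappa_j+\alpha)$, which is the shift $T_\alpha$ used there. The factor $\rho^{1/2}(\alpha)$ of that paper comes from $e_\ssp(\alpha)^2/(p^2-a^2)=\sigma(\alpha-\ssp)/\sigma(\alpha+\ssp)$. For $g=0$ the Vandermonde determinant gives the solutions of \cite{NAH} in the same way.

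\section{Pole estimates}

From now on $u$ is a semiabelian solution, so that $L$ and $M$ have entries in $K[\ld]$. We put
\[ x=\ld-p^2,\qquad F=\{f\in K:\ \wh f=f\}. \]

\subsection{Basic ingredients}
The recursions
\begin{equation}\label{eq:cf}
y^+=y_1+\frac{x\cH_p}{\wt y^+-\wt y_{-1}},\qquad \wt y^-=\wt y_{-1}+\frac{x\cH_p}{y^--y_1}
\end{equation}
determine unique series $y^\pm\in K[[x]]$ with constant terms $y_{\pm1}$. The coefficients of $y^+$ at a site are polynomials in $\cH_p$, $y_{\pm1}$ and $(y_1-y_{-1})^{-1}$ at that site and the sites to its right. For $y^-$ the same holds with the sites to the left.

By \eqref{eq:ric} the lines $y^\pm$ are transported by $L$. By \eqref{eq:flat} their images under $M$ solve \eqref{eq:cf} on the next row, and these images have constant terms $\wh y_{\pm1}$. By uniqueness they are $\wh y^\pm$. Let $\Phi^\pm=(1,y^\pm)^T$, and define the traceless matrix $\Gamma=\sum_{l\ge0}\Gamma_lx^l$ by $\Gamma\Phi^\pm=\pm\Phi^\pm$. Then
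\begin{equation}\label{eq:Gam}
\wh\Gamma M=M\Gamma .
\end{equation}
We shall bound the poles of $\Gamma_l$ independently of $l$. The valuation of a vector or matrix means the least valuation of its entries.

\subsection{Poles on $G$}

\begin{lemma}\label{le:poles}
Let $Y\subset G$ be a prime divisor which is not fixed by any nonzero multiple of $\bep$, and let $v$ be its valuation. Then $\inf_l v(\Gamma_l)>-\infty$. For all but finitely many such $Y$ this infimum is nonnegative.
\end{lemma}
\begin{proof}
Let $\cO\subset K$ be the valuation ring of $v$, and let $\Sigma\subset\ZZ^2$ be the stabiliser of $Y$. By hypothesis, $\Sigma$ is trivial or is generated by a vector $\bj=(j_1,j_2)$ with $j_1>0$. Call a site \emph{regular} if the $y_i$ at that site lie in $\cO$, and their differences, $\cH_p$ and $\cH_q$ are units. These functions have finitely many zero and pole divisors. So the irregular sites form finitely many cosets of $\Sigma$, and there are none unless $Y$ belongs to one of finitely many $\ZZ^2$-orbits. It is therefore enough to prove that $\Gamma$ has bounded denominators at every site, and that it is \emph{integral}, i.e.\ has entries in $\cO[[x]]$, outside finitely many cosets of $\Sigma$, and everywhere if all sites are regular.

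On a row of regular sites $y^\pm\in\cO[[x]]$ and $y^+-y^-$ is a unit, so $\Gamma$ is integral. Since $\ld-q^2$ is a unit of $\CC[[x]]$, the matrices $M^{\pm1}$ have bounded denominators, and they are integral on an edge joining regular sites. By \eqref{eq:Gam}, boundedness therefore spreads along every column, and integrality spreads along a regular column. This proves the assertion if $\Sigma$ is trivial or $j_2=0$.

Now let $j_2\ne0$. The irregular sites lie in a strip parallel to $\bj$. Its complement consists of a left half-plane $\Pi^-$, on which $y^-\in\cO[[x]]$, and a right half-plane $\Pi^+$, on which $y^+\in\cO[[x]]$. Take any sites $s^\pm\in\Pi^\pm$ in one column. Let $S$ be the product of the matrices $M$, or of their adjugates, that transports from $s^-$ to $s^+$. Scale it so that its entries lie in $\cO[x]$ and its reduction $\ol S$ modulo the maximal ideal is nonzero. Then $\det S$ is a unit of $\cO[[x]]$ times an element of $\cO$, whose valuation we call $e$. Put
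\[ \Lambda(x)=\det\big(S\Phi^-(s^-),\,\Phi^+(s^+)\big)=\det\big(\Phi^-(s^-),\,({\rm adj}\,S)\Phi^+(s^+)\big)\in\cO[[x]]. \]
We claim that $\Lambda$ is a unit. Granting this, $\Gamma$ has at $s^+$ and at $s^-$ an eigenbasis of $\cO[[x]]^2$. So it is integral on $\Pi^+\cup\Pi^-$ and bounded on the strip, as required.

At $x=0$ the matrix $S$ carries the lines $y_{\pm1}$ at $s^-$ to those at $s^+$. Hence $\Lambda(0)\neq0$, and $\Lambda(0)$ is a unit if $e=0$. Let $e>0$, so that $\ol S$ has rank one. Its kernel and image are lines rational in $x$.

The reductions of $y^+(s^+)$ and $y^-(s^-)$ are not rational in $x$. Indeed, by \eqref{eq:cf} each is, up to an additive constant, an infinite continued fraction $\eta_0$, where $\eta_l=c_l+xh_l/\eta_{l+1}$ and $c_lh_l\neq0$. Suppose $\eta_0=A_0/A_1$ with polynomials that do not vanish at $0$. Then all
\[ A_{l+2}=A_{l+1}/\eta_{l+1}=(A_l-c_lA_{l+1})/(xh_l) \]
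are nonzero polynomials with $\deg A_{l+2}<\max(\deg A_l,\deg A_{l+1})$, which is impossible. It follows that the reduction of $\Lambda$ is nonzero.

Suppose that $\Lambda$ is not a unit. By the Weierstrass preparation theorem it has a root $x_0$ in a finite extension of the completion of $K$, with $0<v(x_0)<\infty$. Set $x=x_0$. All $L$ and $M$ are then invertible, so the line $y^-(s^-)$ extends by transport to the whole lattice. It equals $y^-$ on $\Pi^-$, and it equals $y^+$ on $\Pi^+$ because $\Lambda(x_0)=0$. For a path with transport matrix $\mathcal T$, and a nonzero vector $\Psi$ on this line at its start, consider
\[ v(\det\mathcal T)-2v(\mathcal T\Psi)+2v(\Psi). \]
This number is additive along paths and is unchanged when $\mathcal T$ is scaled. By \eqref{eq:flat} it is the increment of a function $\ell$ on $\ZZ^2$.

Within $\Pi^\pm$ a vertical step leaves $\ell$ unchanged. By \eqref{eq:ric}, a step to the right raises $\ell$ by $v(x_0)$ in $\Pi^-$, where $y^--y_1$ is a unit. It lowers $\ell$ by $v(x_0)$ in $\Pi^+$, where $y^+-y_1$ is $x_0$ times a unit. Thus
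\[ \ell(s^-+l\bj)-\ell(s^++l\bj)={\rm const}+2lj_1v(x_0)\qquad(l\in\ZZ). \]
But the transport between these two sites is a translate of $S$ by an element of $\Sigma$. It is integral and its determinant has valuation $e$, so the left-hand side lies in $[-e,e]$. This is a contradiction for large $l$.
\end{proof}

\subsection{Poles at infinity}
Let $G_1$ be the identity component of the Zariski closure of $\ZZ\bep$, and let $\omega:\CC^*\to G_1$ be a one-parameter subgroup. For nonzero $f\in K$ define $v_\omega(f)\in\ZZ$ and a nonzero $f^\circ\in K$ by
\[ f(z+\omega(\tau))=\tau^{v_\omega(f)}\big(f^\circ(z)+O(\tau)\big). \]
The valuation $v_\omega$ is invariant under translations and is trivial on $F$. The map $f\mapsto f^\circ$ is multiplicative, commutes with translations and preserves $v_\omega$.

\begin{lemma}\label{le:inf}
We have $\inf_lv_\omega(\Gamma_l)>-\infty$.
\end{lemma}
\begin{proof}
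Introduce
\[ r=\frac{\cH_p}{(y_1-y_{-1})(\wt y_1-\wt y_{-1})},\qquad t=\frac{y_2-y_1}{y_2-y_{-1}} . \]
The second line of \eqref{eq:corner} gives
\[ \wh y_1-\wh y_{-1}=\frac{(q^2-p^2)\cH_q\,(y_1-y_{-1})}{(y_2-y_1)(y_2-y_{-1})}. \]
With the first line and $\cH_p\wh\cH_p=\cH_q\wt\cH_q$ we obtain
\begin{equation}\label{eq:rt}
(q^2-p^2)\,r=\frac{t}{(1-t)(1-\wt t\,)},\qquad \wh r\,t=r\,\wt t .
\end{equation}
So $v_\omega(r)=v_\omega(t)-2v_\omega(1-t)$. If this were negative, then $v_\omega(1-t)>0$ and $t^\circ=1$. The second equation in \eqref{eq:rt} would give $r^\circ\in F$, and hence $v_\omega(r)=v_\omega(r^\circ)=0$. Therefore $v_\omega(r)\geq0$.

By \eqref{eq:cf}, the series $\eta^\pm=(y^\pm-y_{-1})/(y_1-y_{-1})$ solve $(\eta-1)\wt\eta=xr$, with constant terms $1$ and $0$. Their coefficients, and those of $(\eta^+-\eta^-)^{-1}$, are polynomials in the shifts of $r$. So $\Gamma$ is conjugate, by a matrix independent of $x$, to a series whose coefficients have $v_\omega\geq0$.
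\end{proof}

\subsection{The polynomial Lax matrix}

\begin{prop}\label{pr:W}
There is a traceless matrix $W$ with coprime entries in $K[\ld]$ such that
\begin{equation}\label{eq:W}
\wt WL=LW,\qquad \wh WM=MW .
\end{equation}
The polynomial $R=-\det W$ lies in $\CC[\ld]$, and $R(p^2)R(q^2)\neq0$.
\end{prop}
\begin{proof}
Let $\omega_1,\dots,\omega_\rho$ be a basis of the one-parameter subgroups of the maximal torus of $G_1$. Compactify this torus to $(\mathbb P^1)^\rho$, and let $\ol G\supset G$ be the associated bundle. It is smooth, and it is proper over $G/G_1$. So the generic fibre of $\ol G\to G/G_1$ is a smooth complete variety over $\CC(G/G_1)$ with function field $K$. Its prime divisors come from the divisors of $G$ that are not $G_1$-invariant, to which Lemma \ref{le:poles} applies, and from the $2\rho$ boundary divisors, whose valuations are $v_{\pm\omega_i}$. By the two lemmas, the entries of all $\Gamma_l$ lie in one Riemann--Roch space of this variety. As $\CC(G/G_1)$ is finite over $F$, there is a nontrivial relation
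\[ c_0\Gamma_0+\dots+c_l\Gamma_l=0,\qquad c_i\in F . \]
Put $c(x)=\sum c_ix^{l-i}$. The coefficient of $x^l$ in $c\Gamma$ vanishes, so $c\Gamma=W+O(x^{l+1})$ with $W\neq0$ of degree less than $l$. The matrix $\wh WM-MW$ has degree at most $l$, and by \eqref{eq:Gam} it is divisible by $x^{l+1}$. Hence it is zero.

Let $\mathcal W\ne0$ be the $F[\ld]$-module of traceless polynomial solutions of $\wh WM=MW$. At $\ld=q^2$ we have $M=(1,\wh y_{-2})^T(-y_2,1)$. So for $W\in\mathcal W$ the column $(1,y_{-2})^T$ is an eigenvector of $W(q^2)$, with eigenvalue $\theta$ say, and the row $(-y_2,1)$ is an eigenvector with eigenvalue $\wh\theta$. Their product $y_{-2}-y_2$ is nonzero, so $\theta=\wh\theta$. Thus
\begin{equation}\label{eq:atq}
W(q^2)=\theta\,\Xi,\qquad \theta\in F,
\end{equation}
where $\Xi$ has eigenvalue $1$ on the line $y_{-2}$ and $-1$ on the line $y_2$.

Choose $W\in\mathcal W$ nonzero of least degree. It is not divisible by $\ld-q^2$, so we may take $\theta=1$. The monic greatest common divisor of its entries divides $\wh W=MWM^{-1}$. It therefore equals its own shift, lies in $F[\ld]$, and is $1$ by minimality. From any $W'\in\mathcal W$ we can subtract a multiple of $W$, divide by $\ld-q^2$, and repeat. Thus $W'=fW$ with $f\in F[[\ld-q^2]]$, and $f$ is a polynomial because the entries of $W$ are coprime.

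By \eqref{eq:flat} the matrix $xL^{-1}\wt WL$ belongs to $\mathcal W$, so it equals $fW$ for some $f\in F[\ld]$. Then $x^2\wt R=f^2R$, where $R(q^2)=1$, and so $\deg f=1$. Also $x^2\wt W=f\cdot xLWL^{-1}$, so $f$ divides $x^2$. Hence $f/x\in F$. Since $L(q^2)$ carries $y_{\pm2}$ to $\wt y_{\pm2}$, evaluation at $q^2$ gives $f=x$. This proves \eqref{eq:W}. Now $R$ is fixed by both shifts, so $R\in\CC[\ld]$. Finally, the argument for \eqref{eq:atq} applied to $L$ shows that the nonzero matrix $W(p^2)$ is diagonalisable. Hence $R(p^2)\neq0$.
\end{proof}

\begin{remark}\label{re:genus}
The argument at $\ld=q^2$ also applies to any nondegenerate complex solution of Q3. It shows that a nonzero traceless polynomial solution of \eqref{eq:W} is unique up to a factor in $\CC(\ld)$. The geometric genus of $\mu^2=R(\ld)$ is therefore determined by $u$. For \eqref{eq:Nsol} it is the genus of the seed, since one may take the matrix with eigenvalues $\pm\nu\prod(\ld-\ld_j)$ on the transforms of $\vf^0(\pm\gamma)$.
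\end{remark}

\section{Semiabelian solutions of Q3}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $u$ be a semiabelian solution of Q3. Then $u$ is given by \eqref{eq:four}, where $w$ is obtained from a seed \eqref{eq:seed} of some genus $g\geq0$ by $N\geq0$ B\"acklund transformations. The data $\cC,\ssp,\ssq$ and the B\"acklund parameters $\ld_1,\dots,\ld_N$ do not depend on $z_0$, and there is a homomorphism
\begin{equation}\label{eq:hom}
\phi:\Gab\to J,\qquad \phi(\delta)=\ssp,\quad \phi(\ven)=\ssq .
\end{equation}
If the parameters satisfy \eqref{eq:gen}, then $u$ is given by the formula \eqref{eq:Nsol}.
\end{theorem}

\begin{proof}
There are three steps. We transfer $W$ to H1, remove the multiple roots of $R$, and identify what remains.

\smallskip\noindent\emph{Step \# 1.} Let $(B,f)$ be the first row of $T(-y_1)WT(y_1)$, so that $f=W_{12}$. By \eqref{eq:LM}, the equation $\wt WL=LW$ gives
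\begin{equation}\label{eq:Bf}
T(-y_1)WT(y_1)=\mat{B}{f}{x\cH_p\wt f}{-B},\qquad B+\wt B=(\wt y_1-\wt y_{-1})\wt f .
\end{equation}
Hence $R=B^2+x\cH_pf\wt f$. Suppose that $\deg B>\deg f$. The square of the leading coefficient of $B$ is then the leading coefficient of $R$, so both are constant. Thus $\deg(B+\wt B)=\deg B$, contrary to \eqref{eq:Bf}. So $\deg B\leq\deg f$, and $R$ has odd degree $2\deg f+1$.

Scale $W$ by a constant to make $R$ monic, and let $1/U$ be the leading coefficient of $f$. Then $U\in K$ and $U\wt U=\cH_p$. The same computation with $M$ gives $U\wh U=\cH_q$. Let $w$ be the solution of H1 that Proposition \ref{pr:miura} attaches to this $U$. Put $\bW=C^{-1}WC$, and write $f$ for $Uf$ from now on. The pair $(w,\bW)$ is \emph{admissible} in the following sense:
\begin{enumerate}
\item $w$ solves H1 and $\wh w-\wt w\in K$;
\item $\wt\bW\bL=\bL\bW$ and $\wh\bW\bM=\bM\bW$, and $\bW$ vanishes for no $\ld\in\CC$;
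\item there are $B,f\in K[\ld]$, with $f$ monic and $\deg B\leq\deg f$, such that
\end{enumerate}
\begin{equation}\label{eq:adm}
T(-\wt w)\bW T(\wt w)=\mat{B}{f}{x\wt f}{-B},\quad R=B^2+xf\wt f,\quad B+\wt B=(\wt{\wt w}-w)\wt f .
\end{equation}
The analogous relations hold in the $m$-direction, with the same $f$. If $R(\ld_0)=0$ then $f(\ld_0)\neq0$, for otherwise $\wt f$, $B$ and hence $\bW$ would vanish at $\ld_0$. As $\ld_0\ne p^2$, it follows that $B(\ld_0)\neq0$ as well.

\smallskip\noindent\emph{Step \# 2.} Let $\ld_0$ be a multiple root of $R$. The matrix $\bW(\ld_0)$ is nilpotent, and its kernel is the line
\[ \ol w=\wt w-B(\ld_0)/f(\ld_0). \]
This line is transported by $\bL(\ld_0)$ and $\bM(\ld_0)$, so $\ol w$ is a B\"acklund transform of $w$. The differences $\wt{\ol w}-w$ and $\wh{\ol w}-w$ lie in $K$. Let $(B_0,f_0)^T$ be the first column of $T(-\ol w)\bW T(\ol w)$. Then $B_0(\ld_0)=0$, and the monic polynomial $f_0=(R-B_0^2)/f$ is divisible by $(\ld-\ld_0)^2$. With $\bN$ from \eqref{eq:N}, put
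\[ \ol\bW=\frac{\bN\bW\bN^{-1}}{\ld-\ld_0}=T(w)\mat{-B_0/(\ld-\ld_0)}{f_0/(\ld-\ld_0)^2}{f}{B_0/(\ld-\ld_0)}T(-w). \]
This matrix is polynomial and vanishes for no $\ld$. So $(\ol w,\ol\bW)$ is admissible, with $R$ replaced by $R/(\ld-\ld_0)^2$.

Write $R=R_0\prod_{j=1}^N(\ld-\ld_j)^2$ with $R_0$ squarefree. After $N$ such steps we reach an admissible pair $(w^0,\bW^0)$ with polynomial $R_0$. The B\"acklund relation is symmetric, so $w$ is obtained from $w^0$ by transformations with parameters $\ld_1,\dots,\ld_N$.

\smallskip\noindent\emph{Step \# 3.} Let $\cC$ be the curve $\nu^2=R_0$. For any of the admissible pairs above, its polynomial $R$ has a square root $\mu$ on $\cC$ which is $\nu$ times a monic polynomial in $\ld$. The eigenline of $\bW$ for the eigenvalue $\mu$ is $\wt w+h=\wh w+h'$, where
\begin{equation}\label{eq:h}
h=(\mu-B)/f .
\end{equation}
Let $D$ be the divisor of degree $\deg f$ given by $f=0$, $\mu=-B$. Let $\ssp$ be the point $\ld=p^2$, $\mu=B(p^2)$. It is constant and is not a branch point, because $B(p^2)^2=R(p^2)\neq0$. By \eqref{eq:adm} the zeros of $\mu-B$ are $\iota D+\wt D+\ssp$, while those of $f$ are $D+\iota D$. Arguing in the same way in the $m$-direction, we get
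\begin{equation}\label{eq:div}
{\rm div}\,h=\wt D+\ssp-D-\infty,\qquad {\rm div}\,h'=\wh D+\ssq-D-\infty ,
\end{equation}
and $h,h'\sim k$ at $\infty$.

Now take the pair $(w^0,\bW^0)$. Its divisor $D$ has degree $g$ and contains neither $\infty$ nor a pair of conjugate points. If $-\xi$ denotes its Abel image, then $\vartheta(\xi)\neq0$, cf.\ \cite[Chapter IIIa]{Mum}. By \eqref{eq:div}, $\wt\xi=\xi+\ssp$ and $\wh\xi=\xi+\ssq$. The eigenline is transported by $\bL$ and $\bM$, so $\wt\vf=h\vf$, $\wh\vf=h'\vf$, $\vf_{0,0}=1$ define an eigenfunction. It has the divisor \eqref{eq:BA} and leading term $k^{n+m}$, and hence equals $\vf^0/\vf^0_{0,0}$. Since $h-h'=\wh w^0-\wt w^0$, the solution $w^0$ is the seed, up to a constant on each of the two sublattices $n+m$ even and $n+m$ odd. These constants do not affect the eigenfunctions.

Finally, $\xi$ is a rational map from $G$ to the abelian variety $J$. Any such map is a translate of a homomorphism, and the latter is trivial on the torus. This gives \eqref{eq:hom}. The last assertion was shown in Section 3.3.
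\end{proof}

Apart from the final appeal to \eqref{eq:four}, the argument uses Q3 only through \eqref{eq:corner}. Taking $y_i=w_i-\wt w$ and $\cH_p=\cH_q=1$, we see that every solution of H1 with $\wh w-\wt w\in K$, $\wt{\wt w}\neq w$ and $\wh{\wh w}\neq w$ is likewise an $N$-fold B\"acklund transform of a seed.

\section{Elliptic solutions}

\subsection{Seeds of genus zero and one}
We first show that over these seeds the B\"acklund parameters cannot coalesce.

\begin{lemma}\label{le:nodes}
If $g\leq1$ in Theorem \ref{th:main}, then $\ld_1,\dots,\ld_N$ are distinct and are not roots of $R_0$.
\end{lemma}
\begin{proof}
Otherwise $R$ has a root $\ld_0$ of multiplicity at least three. Use the coordinate $\gamma=k$ if $g=0$ and the uniformising coordinate $\gamma$ if $g=1$. Let $\pm\kappa$ be the points over $\ld_0$, which may coincide. We take $h$ and $D=\sum\gamma_i$ for the original pair $(w,\bW)$. The function $\mu$ vanishes at $\kappa$ to order at least two, and $B(\ld_0)f(\ld_0)\neq0$. So \eqref{eq:h} gives $h(\gamma)/h(-\gamma)=1+O((\gamma-\kappa)^2)$, that is,
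\begin{equation}\label{eq:logh}
(\partial_\gamma\log h)(\kappa)+(\partial_\gamma\log h)(-\kappa)=0 .
\end{equation}
Put $\mathcal Z(\gamma)=\zeta(\gamma-\kappa)+\zeta(\gamma+\kappa)$, where $\zeta(\gamma)$ means $1/\gamma$ if $g=0$, and let $I=\sum\mathcal Z(\gamma_i)$. Factorise $h$ according to \eqref{eq:div}, into linear factors or sigma functions. Then \eqref{eq:logh} reads $\wt I-I=-\mathcal Z(\ssp)$, up to quasi-periods if $g=1$. Similarly $\wh I-I=-\mathcal Z(\ssq)$. The rational one-form $dI$ on $G$ is thus fixed by a dense subgroup, and so it is translation invariant.

If $g=0$, then $I\in K$. An exact invariant form vanishes on the torus, descends to $\Gab$, and is then zero. But $\mathcal Z(\ssp)=2\ssp/(\ssp^2-\kappa^2)\neq0$, a contradiction.

If $g=1$, the map $s=\sum\gamma_i:G\to\cC$ is nonconstant by \eqref{eq:div}, so it is a translate of a surjective homomorphism. The function $I-2\zeta(s)$ is elliptic and symmetric in the $\gamma_i$, and hence lies in $K$. Thus $dI+2\wp(s)\,ds$ is exact. Restricting to the cosets of the torus, we see that $dI$ and $I-2\zeta(s)$ descend to $\Gab$. There $s^*(\wp\,d\gamma)$ is cohomologous to a holomorphic form. This is impossible, because the class of $\wp\,d\gamma$ is not of type $(1,0)$, by Legendre's relation, while $s^*$ is injective and preserves types.
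\end{proof}

\subsection{Completeness}
Let $\Gab=E$ be an elliptic curve. If $g\geq1$ then $\ssp\neq0$ in $J$, so the homomorphism \eqref{eq:hom} has finite kernel. We call $(\delta,\ven)\in E^2$ \emph{exceptional} if \eqref{eq:hom} holds for some seed of genus $g\geq2$, with any values of $p^2\neq q^2$. The next proof places $\cC$ on a surface ruled over $E$, a device taken from the theory of hyperelliptic covers, cf.\ \cite{Tr}.

\begin{lemma}\label{le:rigid}
Fix $E$ and $\delta$. Up to isomorphism there are only countably many $(\cC,\infty,\phi)$ with $g\geq2$ such that $\phi(\delta)$ is a point $\ssp\neq\iota\ssp$ of $\cC$. The pair $(\delta,\ven)$ is exceptional for only countably many $\ven$.
\end{lemma}
\begin{proof}
By duality $\phi=\pi^*$ for a covering $\pi:\cC\to E$ with $\pi(\infty)=0$ and $\pi\circ\iota=-\pi$. Since $\phi(2\delta)$ is the class of $\ssp-\iota\ssp$, there is a function $\chi_0$ on $\cC$ with divisor $\ssp-\iota\ssp-\pi^*(\delta)+\pi^*(-\delta)$. We normalise it by $\chi_0\cdot(\chi_0\circ\iota)=1$. The function
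\[ \chi=\chi_0\,\sigma(\pi-\delta)/\sigma(\pi+\delta) \]
has constant multipliers and the divisor $\ssp-\iota\ssp$. It descends to the normalisation of the image of $(\pi,\chi_0):\cC\to E\times\mathbb P^1$. As it has a single simple zero, $\cC$ is that normalisation.

For given $g$ and $\deg\pi$, the data $(\cC,\infty,\ssp,\pi,\chi_0)$ form finitely many connected algebraic families. So it suffices to show that the image does not move in a holomorphic family with one parameter $\tau$. On the total space of such a family write
\[ d\pi\wedge d\chi_0/\chi_0=d\pi\wedge d\chi/\chi=\eta_\tau\wedge d\tau . \]
The differential $\eta_\tau$ on the fibre is $\iota$-invariant and has at most simple poles at $\ssp$ and $\iota\ssp$. It comes from a differential on the $\ld$-sphere with at most one simple pole, so it is zero. Hence $(\pi,\chi_0)$ has rank one on the total space, and the image is fixed.

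For each $(\cC,\infty,\phi)$ the set $\cC\cap\phi(E)$ is finite, because $g\geq2$. It contains $\phi(\ven)$, and $\phi$ has finite kernel.
\end{proof}

\begin{theorem}\label{th:complete}
Let $u$ be a semiabelian solution of Q3. Suppose that $G$ is a torus, or that $\Gab=E$ is an elliptic curve and $(\delta,\ven)$ is not exceptional; for given $E$ and $\delta$ this excludes only countably many $\ven$. Then $u$ is given by \eqref{eq:four}, where $w$ is an $N$-soliton solution of H1, with distinct parameters $\ld_j$ off the branch points, over a seed of genus $g\leq1$. Unless $a^2$ or $b^2$ is a branch point or one of the $\ld_j$, the solution $u$ is one of the following:
\begin{enumerate}
\item an $N$-soliton solution of \cite{NAH};
\item an elliptic $N$-soliton solution of \cite[Theorem 5.1]{NA}, on a curve isogenous to $E$, whose steps are the images of $\delta$ and $\ven$.
\end{enumerate}
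If $G$ is a torus, only the first case occurs.
\end{theorem}
\begin{proof}
If $G$ is a torus, \eqref{eq:hom} gives $\ssp=0$ in $J$, which forces $g=0$. In the elliptic case $g\leq1$ by hypothesis, and $\phi$ is an isogeny if $g=1$. Now apply Theorem \ref{th:main}, Lemmas \ref{le:nodes} and \ref{le:rigid}, and the identifications in Section 3.3.
\end{proof}

When $a^2$ is a branch point or one of the $\ld_j$, the two eigenfunctions at $\pm\alpha$ used in \eqref{eq:Nsol} become dependent, and a basis has to be used in \eqref{eq:four} instead. The same applies to $b^2$.

\subsection{Elliptic seeds of higher order}
The exceptional steps cannot be left out of Theorem \ref{th:complete}. We construct them from curves of genus two with split Jacobian, whose geometry is classical, cf.\ \cite{Ku}.

\begin{theorem}\label{th:new}
Let $E$ be any elliptic curve, let $d\geq5$ and let $p^2\neq q^2$. For all but finitely many $\delta\in E$ there are $\ven\in E$ and a seed of genus two for which \eqref{eq:hom} holds with an injective $\phi$. Up to the exponential of a quadratic polynomial in $n,m$, its $\tau$-function is
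\begin{equation}\label{eq:prod}
\vartheta(\xi)=\prod_{j=1}^d\sigma(n\delta+m\ven-x_j),
\end{equation}
with constants $x_j$ depending on $\xi_0$. For every $N$, formula \eqref{eq:Nsol} then gives solutions of Q3 that are rational in elliptic functions on $E$ and plane waves \eqref{eq:pw}. No nondegenerate one among them belongs to the families of \cite{NAH,NA}. For $d\leq4$ there is no such seed of genus two.
\end{theorem}
\begin{proof}
Choose two points of $E$. Let $\pi:\cC\to E$ be the covering of degree $d$ whose monodromy is $(1\,2)$ around both points, and $(1\,2\cdots d)$ and the identity along the two cycles of $E$. Then $\cC$ has genus two. The monodromy group is $S_d$, so $\pi$ does not factor through a nontrivial isogeny, and $\phi=\pi^*$ is injective. The theta divisor of $J$ is a translate of $\cC$, and it has degree $d$ on $\phi(E)$. This gives \eqref{eq:prod} once \eqref{eq:hom} is arranged. It also shows that
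\[ \pi':\cC\to J/\phi(E) \]
has degree $d$. What we need is a fibre of $\pi'$ that contains a branch point $\infty$ and two distinct pairs $\{\ssp,\iota\ssp\}$, $\{\ssq,\iota\ssq\}$. These are five points, so $d\geq5$ is necessary.

The nonzero points of order two in $J$ correspond to the pairs of branch points. The three that lie in $\phi(E)$ sum to zero, so they are of type $\{12,13,23\}$ or $\{12,34,56\}$. Hence $\pi'$ distributes the six branch points over its fibres as $3+1+1+1$ or as $2+2+2$. In either case three fibres contain one or two branch points, and these fibres are stable under $\iota$. The ramification divisor of $\pi'$ is canonical, so it has the form $\gamma+\iota\gamma$ and meets at most one of them. Take an unramified one, and let $\infty$ be a branch point in it. It has at least $d-2\geq3$ points that are not branch points, and hence at least two conjugate pairs. An affine change of $\ld$ puts these over $p^2$ and $q^2$. We define $\delta,\ven$ by \eqref{eq:hom}.

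Varying the two chosen points of $E$ gives uncountably many $(\cC,\infty,\phi)$. By Lemma \ref{le:rigid}, uncountably many $\delta$ occur. The set of $\delta$ that occur for a given $d$ is constructible, so its complement in $E$ is finite.

Every $\vartheta(\xi+\gamma)$ has the form \eqref{eq:prod} with the same quadratic part in the exponent. Therefore each $\vf^0(\gamma)$ is an elliptic function times a plane wave \eqref{eq:pw}. By Remark \ref{re:genus} the nondegenerate solutions \eqref{eq:Nsol} have genus two, whereas those of \cite{NAH,NA} have genus at most one.
\end{proof}

The plane waves in these solutions have the classes $2\pi(\kappa_j)$ and $\pi(\alpha)\pm\pi(\beta)$, up to sign. By the criterion in Section 2, the solutions are semiabelian with $\Gab=E$ when $\delta$ has infinite order and the other parameters are very general.

An explicit example with $d=5$ is
\[ 81\,\nu^2=(\ld^2-1)(81\ld^3+90\ld^2-92\ld-104),\qquad p^2=-q^2=2/\sqrt3 . \]
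The function $\mathcal X=(81\ld^5-128\ld^3+48\ld)/(3\ld^2-4)^2$ satisfies
\begin{align*}
(3\ld^2-4)^2(\mathcal X\mp1)&=(\ld\mp1)(9\ld^2\pm4\ld-4)^2,\\
(3\ld^2-4)^2(\mathcal X-26)&=(\ld-2)^2(81\ld^3+90\ld^2-92\ld-104).
\end{align*}
It therefore defines a map $\pi'$ of degree five from $\cC$ to the elliptic curve $\mathcal Y^2=(\mathcal X^2-1)(\mathcal X-26)$. The fibre over $\mathcal X=\infty$ consists of $\infty$ and the four points over $p^2$ and $q^2$. Since five is prime, the kernel of the induced map on $J$ is an elliptic curve $E$, and it contains $\ssp$ and $\ssq$.

We have not determined which genera $g\geq3$ occur for exceptional steps. By Theorem \ref{th:main}, this reduces to finding the hyperelliptic curves that meet an elliptic subgroup of their Jacobian in two conjugate pairs of points.

\end{document}
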